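\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{When one and a half pivots suffice: Optimal adaptive Quickselect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quickselect needs fewer memory transfers when the choice of pivots is adapted to the sought rank. Martínez, Nebel and Wild proposed Sesquickselect for this purpose and found its best threshold. They also approximated the cost of adaptive variants with an error bound of at best $O(n^{1/3})$, assuming that an integral equation has a smooth solution.

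We remove the assumption and reduce the error to $O(\log n)$, which is tight and holds uniformly in the rank. For samples of two elements, we show that Sesquickselect is optimal among \emph{all} adaptive strategies, up to an additive constant in the expected number of scanned elements. For samples of size $k$, we determine the optimal cost per element at every fixed quantile up to $o(k^{-1/2})$. Two pivots reach this optimum, and one pivot does so only at the median. Exact optimality, in contrast, requires a number of pivots that tends to infinity with $k$.
\end{abstract}

\section{Introduction}

The task in selection is to find the element of rank $m$ among $n$ distinct, unordered elements. Hoare's Quickselect~\cite{Hoare} partitions the array and continues in the segment that contains this rank. Implementations usually take their pivots from a small sample. Their designer must decide how many sample elements become pivots, and which ones.

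Martínez, Nebel and Wild~\cite{MNW} studied this decision for the number of \emph{scanned elements}, a model of memory transfers. Their algorithm Sesquickselect ($\nu$-SQS) samples two elements. It partitions around the smaller one if $\alpha=m/n<\nu$, around the larger one if $\alpha>1-\nu$, and around both otherwise. Their analysis rests on two theorems.

The first~\cite[Thm.~5.1]{MNW} concerns generic adaptive variants. If the associated integral equation has a solution $f$ that is piecewise Hölder-continuous with exponent $h\le1$, then the expected cost is $f(m/n)n\pm O(n^{1-2h/3})$ at each fixed quantile other than a threshold. The second~\cite[Thm.~7.1]{MNW} says that $\nu^*\approx0.265717$ minimizes the leading term of $\nu$-SQS for all $\alpha$ at once. For larger samples they give numerical candidates with one or two pivots. They leave open whether $f$ is always smooth, how large the error term really is, and how fast the costs approach their limit as the sample grows.

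We answer these three questions and strengthen both theorems.
\begin{itemize}
\item The solution $f$ always exists and is piecewise Hölder-continuous with every exponent $h<1$. The expected cost is $f(m/n)n\pm O(\log n)$ for all $m$, thresholds and extreme ranks included (Theorem~\ref{thm:conv}).
\item For samples of size two, no strategy saves more than $O(1)$ scanned elements over $\nu^*$-SQS in expectation. The competing strategy may be randomized and may depend on $n$, $m$ and earlier rounds (Theorem~\ref{thm:sqs}).
\item For samples of size $k$ and fixed $\alpha\in(0,1)\setminus\{\frac12\}$, the best leading-term coefficient with any number of pivots is
\[
1+\min\{\alpha,1-\alpha\}+\sqrt{\frac{\alpha(1-\alpha)}k}\Bigl(2\sqrt{\ln k}-\sqrt{2/\pi}+o(1)\Bigr),\qquad(k\to\infty).
\]
Two pivots attain all of these terms. At the median the factor $\sqrt{\ln k}$ disappears (Theorem~\ref{thm:large}). No bounded number of pivots is exactly optimal for large $k$ (Theorem~\ref{thm:many}).
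\end{itemize}

\paragraph{Overview and Method.}
We treat the choice of pivots as a problem of dynamic programming~\cite{Bellman}, which puts a minimum in front of the integral equation of~\cite{MNW}. We never solve this equation explicitly. In suitable coordinates, one round of the algorithm is one round of a continuous model followed by rounding down. For a function of bounded variation, the rounding costs $O(1)$ per round. Optimality of Sesquickselect then follows from an equation for the \emph{benefit of one additional pivot}. For large samples, we use a lower bound that holds for every single position of the pivots.

\paragraph{Outline.}
After a review of related results, \S\ref{sec:prelim} fixes the model and \S\ref{sec:rec} relates the recurrence to its continuous counterpart. The convergence theorem is in \S\ref{sec:conv}. We turn to Sesquickselect in \S\ref{sec:sqs} and to larger samples in \S\ref{sec:large}, and close with open problems in \S\ref{sec:concl}. The appendices hold an index of notation and the remaining proofs.

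\subsection{Previous Work}

Knuth~\cite{Knuth} computed the expected number of comparisons of classic Quickselect exactly. For $m=\alpha n$ with fixed $\alpha\in(0,1)$, his formula gives
\begin{equation}\label{eq:knuth}
2\bigl(1-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)\bigr)n-8\ln n\pm O(1).
\end{equation}
An exact formula is also known for median-of-three~\cite{KPM}. Limit laws were found by Grübel and Rösler~\cite{GR} and, for median-of-$k$, by Grübel~\cite{G99}. The idea of comparing the sequence of subproblems with a continuous Markov chain, which we use, appears in~\cite{G98}. Recent work treats fluctuations~\cite{IN,FM} and worst-case tails~\cite{Plecha} for uniformly chosen pivots.

Adaptive sampling with one pivot was analyzed by Martínez, Panario and Viola~\cite{MPV} and by Knof and Rösler~\cite{KR}. Both papers show that suitable variants approach $1+\min\{\alpha,1-\alpha\}$ comparisons per element as the sample grows. This value is optimal~\cite{CM}, and it was first attained by Floyd and Rivest~\cite{FR}. Their idea of enclosing the sought element between two nearby pivots underlies our upper bounds for large $k$. With samples that grow with $n$, an excess of $O(\sqrt{n\log n})$ comparisons is achievable; see Kiwiel~\cite{Kiwiel}. We know of no earlier matching bounds for the excess at a fixed sample size.

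Scanned elements of multiway partitioning were analyzed in~\cite{ADK,Wild}. For adaptive multiway selection, we are not aware of results beyond~\cite{MNW}.

\section{Preliminaries}\label{sec:prelim}

We write $\pm O(\cdot)$ for an error of either sign, $\|\cdot\|$ for the supremum norm, and $\E[X;B]$ for the expectation of $X$ times the indicator of $B$. A function $\varphi$ is \emph{Hölder-continuous with exponent $h$} if $|\varphi(x)-\varphi(y)|=O(|x-y|^h)$. We extend $\varphi:[0,1]\to\mathbb R$ to pairs $x,y\ge0$ by
\[
\hat\varphi(x,y)=(x+y)\,\varphi\Bigl(\frac x{x+y}\Bigr),\qquad\hat\varphi(0,0)=0.
\]

\subsection{Uniform Order Statistics}\label{sec:os}

Let $U_{(1)}<\dots<U_{(k)}$ be $k$ independent uniform points of $(0,1)$ in sorted order, with $U_{(0)}=0$. We need the following standard facts~\cite{DN}. For $i<j$, the difference $U_{(j)}-U_{(i)}$ has the $\mathrm{Beta}(j-i,k+1-j+i)$ distribution. Its mean is $(j-i)/(k+1)$ and its variance is at most $(j-i)/k^2$. For fixed $\alpha\in(0,1)$ put
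\[
\sigma=\sqrt{\alpha(1-\alpha)/k}.
\]
If $i/k\to\alpha$, then $(U_{(i)}-\E U_{(i)})/\sigma$ converges in distribution to a standard normal variable and has bounded second moment.

Tail estimates come from $\Prob[U_{(i)}<\alpha]=\Prob[\Bin(k,\alpha)\ge i]$. If $\zeta\to\infty$ and $\zeta=o(k^{1/6})$, then by~\cite[\S VII.6]{Feller}
\begin{equation}\label{eq:feller}
\Prob[\Bin(k,\alpha)\ge k(\alpha+\zeta\sigma)]\sim\Prob[\Bin(k,\alpha)\le k(\alpha-\zeta\sigma)]\sim\frac{e^{-\zeta^2/2}}{\zeta\sqrt{2\pi}}.
\end{equation}
For a binomial variable $B$ with mean $\theta>0$ and for $t>0$, the Chernoff bounds~\cite[Thm.~2.1]{JLR} give
\begin{equation}\label{eq:chernoff}
\Prob\bigl[B\ge\theta+\sqrt{2\theta t}+t\bigr]\le e^{-t},\qquad\Prob\bigl[B\le\theta-\sqrt{2\theta t}\bigr]\le e^{-t}.
\end{equation}

\subsection{Adaptive Quickselect}

A \emph{method} $\mu$ draws a fresh uniform sample of a fixed size $k$. It partitions around the sample elements whose ranks in the sample lie in a fixed nonempty set $S\subseteq\{1,\dots,k\}$. As in~\cite{MNW}, partitioning preserves randomness and has expected cost $\E A_\mu(n,m)=a_\mu n\pm O(1)$. The search stops if a pivot has rank $m$. Arrays of size below a constant $n_0$, which exceeds all sample sizes, go to a fixed base-case algorithm.

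A \emph{menu} assigns a finite nonempty set $\M(\alpha)$ of methods to each $\alpha\in[0,1]$. It is constant on each of finitely many intervals $I_1,\dots,I_d$ that partition $[0,1]$. A \emph{strategy} picks a method from $\M(m/n)$ in each round, before the sample is drawn. The choice may depend on the current $(n,m)$, on the sizes, ranks and methods of earlier rounds, and on coin flips. The adaptive variants of~\cite{MNW} are the menus with $|\M(\alpha)|=1$ throughout.

\subsection{Cost Measures and Notation}

We denote by $F_{n,m}$ the total cost of a strategy. In \S\ref{sec:rec} and \S\ref{sec:conv} the $a_\mu$ are arbitrary nonnegative constants, so comparisons and write accesses are covered. From \S\ref{sec:sqs} on, we count scanned elements under one-pass partitioning~\cite{ADK,Wild}, the scheme used in~\cite{MNW}.

In this scheme two indices start at the ends of the array and meet at a \emph{central pivot}, whose sample rank $c\in S$ is part of the method. Every other pivot has one more index, which travels to it from the end of the array on its side. Hence
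\begin{equation}\label{eq:se}
a_\mu=\E A^*,\qquad A^*=1+\sum_{i\in S,\,i<c}U_{(i)}+\sum_{i\in S,\,i>c}(1-U_{(i)}).
\end{equation}
One pivot gives classic partitioning with $a_\mu=1$. Two pivots give Yaroslavskiy--Bentley--Bloch (YBB) partitioning or its mirror image. All our optimality statements refer to this class of algorithms.

\section{The Recurrence and its Continuous Counterpart}\label{sec:rec}

We describe a subproblem by its \emph{state} $z=(m,n-m)$ and call $n$ its size. A finished search has state $(0,0)$ and cost $0$. Let $Z_\mu$ be the state after one round of $\mu$. By induction on $n$, the least expected cost $\opt(z)$ of any strategy satisfies
\begin{equation}\label{eq:rec}
\opt(z)=\min_{\mu\in\M(m/n)}q_\mu(z),\qquad q_\mu(z)=\E A_\mu(n,m)+\E\,\opt(Z_\mu),\qquad(n\ge n_0).
\end{equation}

In the continuous model the pivots are the points $U_{(i)}$, $i\in S$. Let $P_-$ be the largest pivot below $\alpha$, or $0$ if there is none. Let $P_+$ be the smallest pivot above $\alpha$, or $1$ if there is none. Put $(X,Y)=(\alpha-P_-,P_+-\alpha)$ and $T_\mu\varphi(\alpha)=\E\hat\varphi(X,Y)$. Explicitly,
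\begin{equation}\label{eq:T}
\begin{split}
T_\mu\varphi(\alpha)={}&\int_\alpha^1p_1(u)\,u\,\varphi\Bigl(\frac\alpha u\Bigr)du+\int_0^\alpha p_2(v)(1-v)\,\varphi\Bigl(\frac{\alpha-v}{1-v}\Bigr)dv\\
&+\int_0^\alpha\!\!\int_0^{1-\alpha}p_3(\alpha-x,\alpha+y)\,\hat\varphi(x,y)\,dy\,dx.
\end{split}
\end{equation}
Here $p_1$ and $p_2$ are the densities of the smallest and the largest pivot, and $p_3$ is the sum of the joint densities of consecutive pivots. All three are polynomials. Let $\rho<1$ be the expected length of the longest segment, maximized over the methods on the menu. Then $\|T_\mu\varphi\|\le\rho\|\varphi\|$.

Two lemmas connect the models. Their constants do not depend on $m$ or on the strategy.

\begin{lemma}[Rounding]\label{lem:round}
Let $n\ge n_0$, $\alpha=m/n$ and $Z^*=(nX,nY)$. There is a coupling of $Z_\mu$ and $Z^*$ with the following properties.
\begin{enumerate}
\item[(a)] With probability $1-O(1/n)$, we have $Z_\mu=\lfloor Z^*\rfloor$ componentwise, and each sample element is on the same side of the sought element in both models.
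\item[(b)] If $\varphi$ has bounded variation, then $\E|\hat\varphi(Z_\mu)-\hat\varphi(Z^*)|=O(1)$.
\item[(c)] For fixed $\nu\in(0,1)$ and $K$, the state $Z_\mu$ lies in the strip $\{(x,y):|x-\nu(x+y)|\le K\}$ with probability $O(1/n)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Number of Rounds]\label{lem:rounds}
The expected number of partitioning rounds is $O(\log n)$. Their sizes $N_1,N_2,\dots$ satisfy $\E\sum_j1/N_j=O(1)$.
\end{lemma}

Both are proved in Appendix~\ref{app:round}.

\section{Asymptotic Approximation for All Ranks}\label{sec:conv}

The continuous version of \eqref{eq:rec} is
\begin{equation}\label{eq:bellman}
f(\alpha)=\min_{\mu\in\M(\alpha)}Q_\mu(\alpha),\qquad Q_\mu=a_\mu+T_\mu f.
\end{equation}
With one method per interval, this is the integral equation of~\cite{MNW}. We call a strategy \emph{greedy} if it always picks a method that attains the minimum at $\alpha=m/n$. The variants of~\cite{MNW} are greedy, since they have no choice.

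\begin{theorem}[Convergence for All Ranks]\label{thm:conv}
For every menu, \eqref{eq:bellman} has exactly one bounded Borel solution $f$.
\begin{enumerate}
\item[(a)] The function $f$ is Hölder-continuous on each $I_v$ with every exponent $h<1$. Both $f$ and the $Q_\mu$ have bounded variation. If $d=1$, they are continuous on $[0,1]$.
\item[(b)] Every strategy has $\E F_{n,m}\ge f(\frac mn)n-O(\log n)$, and every greedy strategy has
\[
\E F_{n,m}=f\Bigl(\frac mn\Bigr)n\pm O(\log n).
\]
Both bounds are uniform in $1\le m\le n$ and in the strategy.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:conv} contains the proof. The integrals in \eqref{eq:T} smooth any bounded function away from $0$ and $1$, so the work lies in controlling $f$ at these two points.

\paragraph{Discussion.}
Part (a) confirms the smoothness conjecture stated after \cite[Thm.~5.1]{MNW}. In particular, it justifies the smoothness hypothesis behind the numerical study in that paper. Neither the range of exponents nor the error term can be improved in general: in \eqref{eq:knuth}, the leading coefficient is not Lipschitz-continuous and the second term is $-8\ln n$. Uniformity in $m$ and bounded variation also show that a greedy strategy costs $n\int_0^1f\pm O(\log n)$ for a uniformly random rank.

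\section{Sesquickselect}\label{sec:sqs}

A sample of two elements allows three choices of pivots. Method $1$ uses the smaller element, method $2$ the larger one, and method $12$ both. By \eqref{eq:se}, $a_1=a_2=1$ and $a_{12}=\frac43$. We offer all three at every $\alpha$ and let $f$ solve \eqref{eq:bellman}. Uniqueness gives $f(\alpha)=f(1-\alpha)$. The best choice is determined by
\[
D(\alpha)=Q_1(\alpha)-Q_{12}(\alpha)\qquad\text{and}\qquad\bar D(\alpha)=Q_2(\alpha)-Q_{12}(\alpha)=D(1-\alpha).
\]

\paragraph{The benefit of a pivot.}
Let method $0$ use a single uniform pivot, so that $T_0=\frac12(T_1+T_2)$. The function $g=f-T_0f$ measures what such a pivot would save if it came for free. We have $f=Q_{12}+\min\{0,D,\bar D\}$ and $T_0f=Q_{12}+\frac12(D+\bar D)-1$. Therefore
\begin{equation}\label{eq:g}
g=1+\Phi(D,\bar D),\qquad\Phi(u,v)=\min\{0,u,v\}-\tfrac12(u+v).
\end{equation}
From $\Phi(u,v)=-\frac12\max\{u+v,u-v,v-u\}$ we see that
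\begin{equation}\label{eq:Phi}
\Phi\le0,\qquad|\Phi(u,v)-\Phi(u',v')|\le\tfrac12\bigl(|u-u'|+|v-v'|\bigr).
\end{equation}

Conversely, $D$ can be expressed through $g$. Methods $1$ and $12$ lead to the same subproblem unless $U_{(1)}<\alpha$. In that case, given $U_{(1)}$, the point $U_{(2)}$ is a uniform pivot in the subproblem that method $1$ leaves. So for $\alpha<1$,
\begin{equation}\label{eq:D}
\begin{split}
D(\alpha)&=-\tfrac13+\E\bigl[\hat g(\alpha-U_{(1)},1-\alpha);\,U_{(1)}<\alpha\bigr]\\
&=-\tfrac13+2(1-\alpha)^3\int_0^\alpha\frac{g(x)}{(1-x)^4}\,dx.
\end{split}
\end{equation}
The second line uses the density $2(1-u)$ of $U_{(1)}$ and the substitution $x=(\alpha-u)/(1-u)$. The total weight given to $g$ is $\frac23(1-(1-\alpha)^3)\le\frac23$.

\paragraph{There is only one threshold.}
We first show $g\ge\frac23$. By \eqref{eq:g} and \eqref{eq:Phi}, $1-\|D\|\le g\le1$. Put $\gamma=\max\{0,-\min g\}$. Then \eqref{eq:D} gives $-\frac13-\frac23\gamma\le D\le\frac13$, and so $g\ge\frac23-\frac23\gamma$. If $\gamma$ were positive, we would get $-\gamma\ge\frac23-\frac23\gamma$, which is impossible. Thus $\gamma=0$ and $g\ge\frac23$.

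Now $D(0)=-\frac13$, while for $\alpha\ge\frac12$ we have $D(\alpha)\ge-\frac13+\frac23\cdot\frac23\cdot\frac78=\frac1{18}$. Since $g$ is continuous, we may differentiate \eqref{eq:D}:
\[
(1-\alpha)D'(\alpha)=2g(\alpha)-3D(\alpha)-1.
\]
At any zero of $D$, the right side is at least $\frac13$. Hence $D$ has exactly one zero $\nu$, with $0<\nu<\frac12$ and $D'(\nu)>0$.

Consequently the best method is $1$ on $[0,\nu)$, $12$ on $(\nu,1-\nu)$, and $2$ on $(1-\nu,1]$. In other words, $\nu$-SQS is greedy. Moreover, there is a constant $\kappa>0$ such that each method $\mu$ that $\nu$-SQS does not use at $\alpha$ satisfies
\begin{equation}\label{eq:margin}
Q_\mu(\alpha)-f(\alpha)\ge\kappa\min\{|\alpha-\nu|,|\alpha-(1-\nu)|\}.
\end{equation}
Any other threshold uses a strictly worse method on some interval, and its leading-term coefficient exceeds $f$ there. So $\nu$ is the best threshold, which is the constant $\nu^*\approx0.265717$ computed in~\cite{MNW}.

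By Theorem~\ref{thm:conv}, no strategy saves more than $O(\log n)$ over $\nu^*$-SQS. This can be reduced to a constant.

\begin{theorem}[Sesquickselect is Optimal]\label{thm:sqs}
Let $\opt$ be the least expected number of scanned elements over all strategies with samples of size two. There is a constant $K$ such that, for all $1\le m\le n$,
\[
\E F^{[\nu^*\text{-}\mathrm{SQS}]}_{n,m}\le\opt(m,n-m)+K.
\]
\end{theorem}

The proof, in Appendix~\ref{app:sqs}, shows that the discrete versions of \eqref{eq:g} and \eqref{eq:D} contract absolute errors by a factor $\frac34$.

\section{Larger Samples}\label{sec:large}

Let $f_k^{(p)}$ solve \eqref{eq:bellman} when all methods \eqref{eq:se} with sample size $k$ and at most $p$ pivots are offered at every $\alpha$. Put $f_k=f_k^{(k)}$. By Theorem~\ref{thm:conv}, these are the best possible leading-term coefficients.

Finitely many intervals suffice to approach them. Indeed, the $Q_\mu$ are uniformly continuous, so a piecewise constant rule can stay within $\varepsilon$ of the minimum in \eqref{eq:bellman}. Its coefficient is then within $\varepsilon/(1-\rho)$ of the optimum. Thus $f_k^{(2)}$ is the infimum over the SQS$k$ variants of~\cite{MNW}. Since $a_\mu=1$ for one pivot, $f_k^{(1)}$ is also the best coefficient for \emph{comparisons} in the setting of~\cite{MPV}.

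\begin{theorem}[Optimal Costs for Large Samples]\label{thm:large}
Let $b(\alpha)=1+\min\{\alpha,1-\alpha\}$, and let $k\to\infty$.
\begin{enumerate}
\item[(a)] For fixed $\alpha\in(0,1)\setminus\{\frac12\}$ and $\sigma=\sqrt{\alpha(1-\alpha)/k}$,
\begin{align*}
f_k^{(1)}(\alpha)&=b(\alpha)+\sigma\bigl(2\sqrt{\ln k}+o(1)\bigr),\\
f_k^{(p)}(\alpha)&=b(\alpha)+\sigma\bigl(2\sqrt{\ln k}-\sqrt{2/\pi}+o(1)\bigr),\qquad\text{uniformly in }2\le p\le k.
\end{align*}
\item[(b)] Uniformly in $1\le p\le k$,
\[
f_k^{(p)}(\tfrac12)=\frac32+(1+o(1))\sqrt{\frac2{\pi k}},\qquad\int_0^1f_k^{(p)}(\alpha)\,d\alpha=\frac54+\Bigl(\frac\pi4+o(1)\Bigr)\sqrt{\frac{\ln k}k}.
\]
\end{enumerate}
\end{theorem}

At a fixed quantile, all pivots beyond the second together save only $o(k^{-1/2})$. They cannot be dispensed with entirely, however.

\begin{theorem}[No Bounded Number of Pivots is Optimal]\label{thm:many}
For every $p$ and all sufficiently large $k$, we have $f_k(1/k)<f_k^{(p)}(1/k)$ and $\int_0^1f_k<\int_0^1f_k^{(p)}$.
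\end{theorem}

Both proofs are in Appendix~\ref{app:large}.

\paragraph{Discussion.}
For $\alpha<\frac12$, a central pivot below $\alpha$ wastes a constant fraction of a pass. Avoiding this takes a safety margin of $\sqrt{\ln k}$ standard deviations, and the margin is paid for twice. A second pivot lets the next round work from whichever side turns out closer, which saves $\sigma\sqrt{2/\pi}$. At the median both sides are equally good, so no margin is needed.

The recommendation of~\cite{MNW} to use at most two pivots was derived for non-adaptive methods and random ranks. Theorem~\ref{thm:large} extends it to adaptive strategies up to $o(k^{-1/2})$. Theorem~\ref{thm:many} shows that it does not extend exactly.

\section{Conclusion}\label{sec:concl}

The integral equation describes every adaptive Quickselect variant up to a logarithmic error, with no smoothness assumption. Adding a minimum to it gives lower bounds against all strategies. For two sample elements, the optimal rule is the single-threshold rule of Sesquickselect. For large samples, the optimal average cost approaches the Floyd--Rivest value only at rate $\sqrt{\ln k/k}$, however many pivots are used.

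\subsection{Future Work}
\begin{itemize}
\item Which strategies are exactly optimal for $3\le k\le7$? We do not settle the numerical conjectures of~\cite{MNW} for these sizes.
\item What is the least $k$ for which a third pivot helps? Our proof gives no explicit value.
\item When is the error in Theorem~\ref{thm:conv} asymptotic to a constant times $\ln n$, and what is the constant for Sesquickselect?
\end{itemize}

\appendix
\part*{Appendix}

\section{Index of Notation}

\begin{tabular}{@{}lp{0.7\linewidth}}
$n$, $m$, $\alpha$, $z$ & size, sought rank, relative rank $m/n$, state $(m,n-m)$\\
$\mu$; $k$, $S$, $c$ & a method; its sample size, pivot ranks and central pivot\\
$a_\mu$, $A^*$ & coefficient of the partitioning cost; its random version \eqref{eq:se}\\
$Z_\mu$; $(X,Y)$ & next state in the discrete model; in the continuous model\\
$\opt$, $q_\mu$ & optimal expected cost; the same with first method $\mu$\\
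$f$, $Q_\mu$ & their continuous counterparts, see \eqref{eq:bellman}\\
$\hat\varphi$, $T_\mu$, $\rho$ & extension of $\varphi$ to states; operator \eqref{eq:T}; bound on its norm\\
$f_k^{(p)}$, $f_k$ & optimal coefficient with at most $p$ pivots; with any number\\
$b$, $\sigma$, $\lambda$ & $1+\min\{\alpha,1-\alpha\}$, $\sqrt{\alpha(1-\alpha)/k}$, $(\ln k)/k$
\end{tabular}

\section{Proof of the Lemmas on Rounding and Rounds}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
(a) Give the sample point $u$ the rank $\lceil nu\rceil$. Conditional on being distinct, these ranks form a uniform sample. If they are not distinct, draw the discrete sample afresh. With probability at least $1-k^2/n$, the ranks are distinct and different from $m$. Then a rank is below $m$ exactly if its point is below $\alpha$.

On this event the first coordinate of $Z_\mu$ is $m-\lceil nP_-\rceil=\lfloor nX\rfloor$. The second is $\lceil nP_+\rceil-1-m$ if $P_+<1$, and $n-m$ otherwise. In both cases it equals $\lfloor nY\rfloor$ almost surely.

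(b) By \eqref{eq:T}, the law of $Z^*$ consists of three parts. Two have density $O(1/n)$ on the segments $\{m\}\times[0,n-m]$ and $[0,m]\times\{n-m\}$. The third has density $O(1/n^2)$ on the rectangle $[0,m]\times[0,n-m]$.

On every axis-parallel segment in this rectangle, both $x+y$ and $x/(x+y)$ are monotone. Hence $\hat\varphi$ has variation $O(n)$ along it. For a function $\chi$ on $[0,\ell]$ with $\ell$ an integer, $\int_0^\ell|\chi(u)-\chi(\lfloor u\rfloor)|\,du$ is at most the variation of $\chi$. Rounding one coordinate at a time, we obtain
\[
\E\bigl|\hat\varphi(\lfloor Z^*\rfloor)-\hat\varphi(Z^*)\bigr|\le O(1/n)\cdot O(n)+O(1/n^2)\cdot n\cdot O(n)=O(1).
\]
The exceptional event in (a) adds $O(1/n)\cdot O(n)$.

(c) If $\lfloor Z^*\rfloor$ lies in the strip, then $Z^*$ lies in the strip with $K+1$ in place of $K$. The latter meets each axis-parallel line in length $O(1)$. The density bounds and (a) give the claim.
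\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
By Lemma~\ref{lem:round}(b) with $\varphi=1$, the expected next size is at most $\rho n+O(1)$. It is also at most $n-1$. So it is at most $\rho'n$ for a constant $\rho'<1$ and all $n\ge n_0$.

From the first round with size in $[2^i,2^{i+1})$ onwards, the expected sum of all sizes is therefore at most $2^{i+1}/(1-\rho')$. Thus the expected number of rounds with size in this range is at most $2/(1-\rho')$. Sum over $0\le i\le\log_2n$, with weights $1$ and $2^{-i}$, respectively.
\end{proof}

\section{Proof of Convergence}\label{app:conv}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The right side of \eqref{eq:bellman} is a monotone map on bounded Borel functions, and it is a contraction with factor $\rho$. So it has a unique fixed point $f$. Fix $h\in(0,1)$.

\emph{Step 1: the endpoints.}
Choose $\varepsilon>0$ such that the menu equals a fixed set $\M_0$ on $(0,\varepsilon)$. Let $P$ be the smallest pivot of $\mu$; then $\E P\le\rho$. Let $\beta$ be the unique real solution of
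\[
\beta=\min_{\mu\in\M_0}(a_\mu+\beta\,\E P).
\]
We claim that $r(\alpha)=|f(\alpha)-\beta|$ is $O(\alpha^h)$ on $(0,1]$. Subtract the equations for $f(\alpha)$ and $\beta$, and use $\Prob[P\le\alpha]\le k\alpha$. For a constant $C$ this gives
\[
r(\alpha)\le C\alpha+\max_{\mu\in\M_0}\E\bigl[P\,r(\alpha/P);\,P>\alpha\bigr],\qquad(0<\alpha<\varepsilon).
\]
Choose $K$ so large that $K\varepsilon^h\ge\|r\|$ and $K(1-\rho^{1-h})\ge C$. Let $\Delta=\sup_{\alpha\in(0,1]}\max\{0,r(\alpha)-K\alpha^h\}$. Jensen's inequality gives $\E P^{1-h}\le\rho^{1-h}$, so for $\alpha<\varepsilon$,
\[
r(\alpha)\le C\alpha^h+K\rho^{1-h}\alpha^h+\rho\Delta\le K\alpha^h+\rho\Delta.
\]
For $\alpha\ge\varepsilon$ we have $r(\alpha)\le K\alpha^h$ anyway. Hence $\Delta\le\rho\Delta$, so $\Delta=0$, which is the claim.

If $\M(0)=\M_0$, then $f(0)$ solves the same equation as $\beta$, so $f(0)=\beta$. In that case each $Q_\mu$ is continuous at $0$ by dominated convergence. The mirrored statements hold at $1$.

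\emph{Step 2: derivatives.}
Write $p_1(u)=\sum_j\pi_ju^j$. With $w=\alpha/u$, the first term of $T_\mu f(\alpha)$ in \eqref{eq:T} becomes
\[
\beta\int_\alpha^1up_1(u)\,du+\sum_j\pi_j\,\alpha^{j+2}\int_\alpha^1\frac{f(w)-\beta}{w^{j+3}}\,dw.
\]
This function is locally Lipschitz on $(0,1]$, and its first summand is a polynomial. Almost everywhere, the derivative of the $j$th term of the sum is $\pi_j$ times
\[
(j+2)\alpha^{j+1}\int_\alpha^1\frac{f(w)-\beta}{w^{j+3}}\,dw-\frac{f(\alpha)-\beta}\alpha,
\]
which is $O(\alpha^{h-1})$ by Step 1. The second term of \eqref{eq:T} is symmetric to the first. The third is Lipschitz in $\alpha$, because $p_3$ is a polynomial and $\hat f$ is bounded for $x+y\le1$. Thus $Q_\mu$ is locally Lipschitz on $(0,1)$, with
\[
|Q_\mu'(\alpha)|=O\bigl(\alpha^{h-1}+(1-\alpha)^{h-1}\bigr)\qquad\text{almost everywhere.}
\]
Integrate and use $y^h-x^h\le(y-x)^h$ for $0\le x\le y$. This shows that $Q_\mu$ is Hölder-continuous with exponent $h$ on $(0,1)$ and has bounded variation on $[0,1]$. Finite minima preserve both properties. Together with the end of Step 1, this proves (a).

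\emph{Step 3: summing the errors.}
Lemma~\ref{lem:round}(b) applies to $f$. For every method and every state of size $n\ge n_0$ it gives
\[
\E A_\mu(n,m)+\E\hat f(Z_\mu)-\hat f(z)=n\bigl(Q_\mu(\tfrac mn)-f(\tfrac mn)\bigr)\pm O(1).
\]
Apply this to round $j$ of a strategy, conditional on its past and on its choice $\mu_j$. Let $N_j$ and $\alpha_j$ be the size and relative rank in that round. There are at most $n$ rounds, and the base case contributes $O(1)$. The terms $\hat f$ telescope, and Lemma~\ref{lem:rounds} yields
\[
\E F_{n,m}=f(\tfrac mn)n+\E\sum_jN_j\bigl(Q_{\mu_j}(\alpha_j)-f(\alpha_j)\bigr)\pm O(\log n).
\]
All summands are nonnegative, and they vanish for a greedy strategy. This proves (b).
\end{proof}

\section{Proof of Optimality for Sesquickselect}\label{app:sqs}

\begin{proof}[Proof of Theorem~\ref{thm:sqs}]
\emph{Step 1: differences have bounded error.}
For a state $z$ of size $n\ge1$, put $G(z)=\opt(z)-\E\,\opt(Z_0)$. For $n\ge n_0$, put $\delta=q_1(z)-q_{12}(z)$ and $\bar\delta=q_2(z)-q_{12}(z)$, and let $R_1<R_2$ be the ranks of the sample.

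A random one of $R_1,R_2$ is a uniform pivot. Given $R_1$, the rank $R_2$ is uniform above it, and given $R_2$, the rank $R_1$ is uniform below it. So the derivation of \eqref{eq:g} and \eqref{eq:D} applies to \eqref{eq:rec} as well:
\begin{align*}
G(z)&=n+\Phi(\delta,\bar\delta)\pm O(1),\\
\delta&=-n/3+\E[G(Z_1);R_1<m]\pm O(1),\\
\bar\delta&=-n/3+\E[G(Z_2);R_2>m]\pm O(1).
\end{align*}
The errors here come only from the partitioning costs.

By \eqref{eq:g} and Theorem~\ref{thm:conv}(a), $g$ has bounded variation. Multiply \eqref{eq:g} and \eqref{eq:D} by $n$, and use Lemma~\ref{lem:round}(a) and (b). This shows that the same three equations hold with $\hat g$, $nD(\alpha)$ and $n\bar D(\alpha)$ in place of $G$, $\delta$ and $\bar\delta$, where $\alpha=m/n$. (The first line of \eqref{eq:D} is also valid at $\alpha=1$.)

Let $\Delta_N$ be the maximum of $|G-\hat g|$ over states of size between $1$ and $N$. For $n_0\le n\le N$, subtracting the two systems and using \eqref{eq:Phi} gives
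\[
|G(z)-\hat g(z)|\le\tfrac12\bigl(\Prob[R_1<m]+\Prob[R_2>m]\bigr)\Delta_N+O(1).
\]
The sum of the two probabilities is at most
\[
1+\Prob[R_1<m<R_2]=1+\frac{2(m-1)(n-m)}{n(n-1)}\le\frac32.
\]
States of size below $n_0$ contribute $O(1)$. Hence $\Delta_N\le\frac34\Delta_N+O(1)$, and $\Delta_N$ is bounded independently of $N$. The equations for $\delta$ and $\bar\delta$ now give, for any two of the three methods,
\begin{equation}\label{eq:diff}
q_\mu(z)-q_{\mu'}(z)=n\bigl(Q_\mu(\alpha)-Q_{\mu'}(\alpha)\bigr)\pm O(1).
\end{equation}

\emph{Step 2: mistakes are cheap and rare.}
Let $\mu(z)$ be the method chosen by $\nu^*$-SQS, and let $\ell(z)=q_{\mu(z)}(z)-\opt(z)\ge0$ be its loss. Since $\mu(z)$ minimizes $Q_\mu(\alpha)$, \eqref{eq:diff} gives $\ell(z)=O(1)$. By \eqref{eq:margin} and \eqref{eq:diff}, we even have $\ell(z)=0$ unless $m$ is within a constant of $\nu^*n$ or $(1-\nu^*)n$.

By Lemma~\ref{lem:round}(c), a round of size $N_j$ leads to such a state with probability $O(1/N_j)$. Let $z_1,z_2,\dots$ be the states in which $\nu^*$-SQS partitions. Telescoping \eqref{eq:rec} and applying Lemma~\ref{lem:rounds}, we find
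\[
\E F_{n,m}-\opt(m,n-m)=\E\sum_j\ell(z_j)=O\Bigl(1+\E\sum_j\frac1{N_j}\Bigr)=O(1).\qedhere
\]
\end{proof}

\section{Proofs for Large Samples}\label{app:large}

In this appendix, implied constants do not depend on $k$ or $p$, and $\lambda=(\ln k)/k$. All $f_k^{(p)}$ are symmetric about $\frac12$, so we take $\alpha\le\frac12$. Monotonicity of \eqref{eq:bellman} gives $f_k\le f_k^{(p+1)}\le f_k^{(p)}$ for $p<k$. Note that $\hat b(x,y)=x+y+\min\{x,y\}$.

\subsection{A lower bound for every position of the pivots}

Fix a method. Let $V=U_{(c)}$ be its central pivot. Let $W$ be the preceding pivot, or $0$ if there is none, and let $W'$ be the following pivot, or $1$ if there is none. Define the \emph{excess}
\[
\Xi=A^*+\hat b(X,Y)-b(\alpha).
\]
Put $\psi(w,v)=(v-\alpha)+\min\{\alpha-w,v-\alpha\}$ if $w<\alpha<v$, and $\psi(w,v)=0$ otherwise. This function is nonincreasing in $w$ and nondecreasing in $v$.

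\begin{lemma}\label{lem:path}
For $0<\alpha\le\frac12$, almost surely
\[
\Xi\ge\begin{cases}\psi(W,V)+(1-W'),&\text{if }W<\alpha<V;\\ \alpha+(1-W'),&\text{if }\alpha<W;\\ 1-2\alpha,&\text{if }V<\alpha.\end{cases}
\]
Consequently $f_k\ge b$.
\end{lemma}

\begin{proof}
In the first case, $(X,Y)=(\alpha-W,V-\alpha)$ and $A^*\ge1+W+(1-W')$.

In the second case, $P_-$ is $0$ or a pivot below $W$. So $A^*\ge1+P_-+W+(1-W')$, while $\hat b(X,Y)\ge\alpha-P_-$ and $W>\alpha$.

In the third case, $P_+$ is $1$ or a pivot above $V$. So $A^*\ge1+(1-P_+)$, while $\hat b(X,Y)\ge P_+-\alpha$.

Subtracting $b(\alpha)=1+\alpha$ gives the three bounds. In particular $a_\mu+T_\mu b\ge b$ for every method. This is trivial at $\alpha=0$ and extends to $\alpha>\frac12$ by reflection. Iterating the monotone contraction \eqref{eq:bellman} from $b$ gives $f_k\ge b$.
\end{proof}

\subsection{A uniform upper bound}

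\begin{lemma}\label{lem:upper}
Let $e_k=f_k^{(1)}-b$. Then $0\le e_k(\alpha)=O(\sqrt{\alpha\lambda}+\lambda)$ uniformly in $\alpha\in[0,\frac12]$. Hence, for all $p$ and $x+y\le1$,
\begin{equation}\label{eq:upper}
\hat f_k^{(p)}(x,y)\le\hat b(x,y)+O\bigl(\sqrt{\lambda\min\{x,y\}}+\lambda\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=k\alpha$, $t=\ln k$ and $j=\lceil\theta+\sqrt{2\theta t}+t\rceil$. Let $\eta=C(\sqrt{\alpha\lambda}+\lambda)$ for a large absolute constant $C$, and let
\[
\theta'=k(\alpha+\eta)=\theta+C(\sqrt{\theta t}+t).
\]
Since $\sqrt{2\theta't}=O(\sqrt C)(\sqrt{\theta t}+t)$, we have $\theta'-\sqrt{2\theta't}\ge j$ once $C$ is large enough. For large $k$ we also have $\alpha+\eta\le\frac35$. By \eqref{eq:chernoff}, $\alpha<U_{(j)}<\alpha+\eta$ with probability at least $1-2/k$.

Use $U_{(j)}$ as the only pivot. On this event, $\hat b(X,Y)\le\alpha+2\eta$ and $X+Y\le\alpha+\eta$. Outside it, $\hat f_k^{(1)}(X,Y)\le\frac32+\|e_k\|$. So \eqref{eq:bellman} gives
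\[
e_k(\alpha)\le2\eta+3/k+(\alpha+\eta+2/k)\,\|e_k\|.
\]
Taking the supremum over $\alpha\le\frac12$ yields $\|e_k\|=O(\sqrt\lambda)$. Inserting this into the same inequality gives the claim.
\end{proof}

The two lemmas show that a method attaining the minimum for $f_k^{(p)}$ at $\alpha$ satisfies
\begin{equation}\label{eq:star}
0\le\E\,\Xi\le f_k^{(p)}(\alpha)-b(\alpha)=O(\sqrt\lambda),
\end{equation}
uniformly in $\alpha$.

\subsection{The cost of a safety margin}

\begin{lemma}\label{lem:window}
Fix $\alpha\in(0,\frac12)$ and $\varepsilon\ge0$, and let $\zeta=\sqrt{\ln k}-\varepsilon$. Let $W_\zeta$ and $V_\zeta$ be the sample points of ranks $\lfloor k(\alpha-\zeta\sigma)\rfloor$ and $\lfloor k(\alpha+\zeta\sigma)\rfloor$.
\begin{enumerate}
\item[(a)] If $\varepsilon=0$, both $\Prob[V_\zeta<\alpha]$ and $\Prob[W_\zeta>\alpha]$ are $o(\sigma)$. If $\varepsilon>0$, both are $\omega(\sqrt\lambda)$.
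\item[(b)] $\E\psi(0,V_\zeta)=\sigma(2\zeta+o(1))$ and $\E\psi(W_\zeta,V_\zeta)=\sigma(2\zeta-\sqrt{2/\pi}+o(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:feller}, both probabilities are of order $k^{-1/2}e^{\varepsilon\sqrt{\ln k}}/\sqrt{\ln k}$. This gives (a).

The variables $V_\zeta-\alpha$ and $\alpha-W_\zeta$ have mean $\zeta\sigma\pm O(1/k)$ and $L^2$-norm $O(\zeta\sigma)$. By Cauchy--Schwarz, ignoring the condition $w<\alpha<v$ in the definition of $\psi$ changes either expectation by at most $\zeta\sigma k^{-1/4+o(1)}=o(\sigma)$.

For $w=0$, the unrestricted expression is $2(v-\alpha)-\max\{0,v-2\alpha\}$. The last term is at most $(v-\alpha)^2/\alpha$, whose expectation is $O(\lambda)=o(\sigma)$. This proves the first formula.

In general, the unrestricted expression is
\[
(v-\alpha)+\tfrac12(v-w)-\bigl|\tfrac12(v+w)-\alpha\bigr|.
\]
Its first two terms together have expectation $2\zeta\sigma\pm O(1/k)$. For the third, write
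\[
\tfrac12(V_\zeta+W_\zeta)-\alpha=(V_\zeta-\alpha-\zeta\sigma)-\tfrac12(V_\zeta-W_\zeta-2\zeta\sigma).
\]
By \S\ref{sec:os}, the second bracket has $L^2$-norm $O(\sqrt{\zeta\sigma/k})=o(\sigma)$. The first, divided by $\sigma$, is asymptotically standard normal with bounded second moment. So its mean absolute value is $\sigma(\sqrt{2/\pi}+o(1))$.
\end{proof}

\subsection{Optimal costs}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
\emph{Upper bounds for $\alpha<\frac12$.}
Take $\zeta=\sqrt{\ln k}$. Use the central pivot $V=V_\zeta$, either alone (so $W=0$) or together with $W=W_\zeta$. By Lemma~\ref{lem:window}(a), the event $W<\alpha<V$ fails with probability $o(\sigma)$, and the cost per element is bounded when it fails. On the event itself, $\Xi=\psi(W,V)$. The error term in \eqref{eq:upper} contributes
\[
O\bigl(\sqrt{\lambda\,\E|V-\alpha|}+\lambda\bigr)=O(\lambda^{3/4})=o(\sigma).
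\]
So Lemma~\ref{lem:window}(b) gives both upper bounds in (a).

\emph{Lower bounds for $\alpha<\frac12$.}
Take a method that attains the minimum for $f_k^{(p)}$ at $\alpha$. By Lemma~\ref{lem:path} and \eqref{eq:star}, both $\Prob[V<\alpha]$ and $\Prob[W>\alpha]$ are $O(\sqrt\lambda)$.

Fix $\varepsilon>0$ and let $\zeta=\sqrt{\ln k}-\varepsilon$. The sample ranks of $V$ and $W$ are not random. So for large $k$, Lemma~\ref{lem:window}(a) forces $V\ge V_\zeta$ and $W\le W_\zeta$. By monotonicity of $\psi$,
\[
f_k^{(p)}(\alpha)-b(\alpha)\ge\E\,\Xi\ge\E\psi(W,V)\ge\E\psi(W_\zeta,V_\zeta).
\]
For $p=1$ we have $W=0$ and get $\E\psi(0,V_\zeta)$ instead. Apply Lemma~\ref{lem:window}(b) and let $\varepsilon\to0$. This proves (a).

\emph{The median.}
Here $\sigma=1/(2\sqrt k)$. The single pivot $V=U_{(\lceil k/2\rceil)}$ has $\Xi=2|V-\frac12|$. The error term in \eqref{eq:upper} is again $o(\sigma)$, so
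\[
f_k^{(1)}(\tfrac12)\le\tfrac32+2\sigma\bigl(\sqrt{2/\pi}+o(1)\bigr).
\]

Now take a method that attains the minimum for $f_k$ at $\frac12$. By this bound and \eqref{eq:star}, it has $\E\,\Xi=O(\sigma)$. The first two cases of Lemma~\ref{lem:path} and their mirror images give
\[
\Xi\ge|V-\tfrac12|\ \text{ always},\qquad\Xi\ge1-W'\ \text{ if }V>\tfrac12,\qquad\Xi\ge W\ \text{ if }V<\tfrac12.
\]
The first inequality implies $\E V=\frac12\pm O(\sigma)$. By asymptotic normality, $\Prob[V<\frac12]$ and $\Prob[V>\frac12]$ therefore stay bounded away from $0$.

Suppose the sample rank of $W$ were at least $k/8$ for infinitely many $k$. Along these, $W>\frac1{10}$ with probability tending to $1$, so $\E\,\Xi$ would not tend to $0$. Hence this rank is below $k/8$ for large $k$. The symmetric statement holds for $W'$.

By Chebyshev's inequality, $W<\frac14<V<\frac34<W'$ with probability $1-O(1/k)$. On this event, Lemma~\ref{lem:path} and its mirror image give $\Xi\ge2|V-\frac12|$. Shifting a centered normal variable does not decrease its mean absolute value. Thus
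\[
f_k(\tfrac12)-\tfrac32\ge2\,\E|V-\tfrac12|-O(1/k)\ge2\sigma\bigl(\sqrt{2/\pi}-o(1)\bigr).
\]

\emph{The average.}
By \eqref{eq:star}, $(f_k^{(p)}-b)/\sqrt\lambda$ is uniformly bounded. By (a), it tends to $2\sqrt{\alpha(1-\alpha)}$ almost everywhere. This limit has integral $\pi/4$, and dominated convergence completes the proof.
\end{proof}

\subsection{The number of pivots}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\alpha=1/k$. Suppose that for infinitely many $k$, a method with at most $p$ pivots attains the minimum for $f_k$ at $\alpha$. Let $i_1<\dots<i_r=c$ be the sample ranks of its pivots up to the central one, and put $i_0=0$. Pass to a subsequence on which $r$ is constant and each $i_j$ is either constant or tends to infinity.

The number $B$ of sample points below $\alpha$ converges in distribution to a Poisson variable with mean $1$. If $c$ were constant, Lemma~\ref{lem:path} would give $\E\,\Xi\ge(1-2/k)\,\Prob[B\ge c]$, which does not tend to $0$. This contradicts \eqref{eq:star}. So $c\to\infty$, and there is a $j$ such that $i=i_j$ is constant while $i'=i_{j+1}\to\infty$.

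Add a pivot of sample rank $i+1$. By \eqref{eq:se}, this increases $a_\mu$ by $(i+1)/(k+1)=O(1/k)$. It cannot increase $X$ or $Y$, so $\hat b(X,Y)$ drops by at least as much as $X+Y$ does. On the event $B=i$, the latter drop is $U_{(i')}-U_{(i+1)}$. Whenever the state changes at all, its new size is at most $U_{(i')}$.

Since $b\le f_k\le b+\|e_k\|$, the value $T_\mu f_k(\alpha)$ therefore decreases by at least
\begin{align*}
\E\bigl[U_{(i')}-U_{(i+1)};\,B=i\bigr]-\|e_k\|\,\E U_{(i')}
&=\Prob[B=i]\,(1-\alpha)\frac{i'-i-1}{k-i+1}-\|e_k\|\frac{i'}{k+1}\\
&=\Bigl(\frac{e^{-1}}{i!}+o(1)\Bigr)\frac{i'}k.
\end{align*}
Here we used that, given $B=i$, the other $k-i$ points are independent and uniform in $(\alpha,1)$. As $i'\to\infty$, this saving eventually exceeds the added cost, which contradicts minimality.

So for large $k$, no method with at most $p$ pivots attains the minimum, and
\[
f_k^{(p)}(\alpha)\ge\min_{|S|\le p}\bigl(a_\mu+T_\mu f_k(\alpha)\bigr)>f_k(\alpha).
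\]
Both functions are continuous and $f_k\le f_k^{(p)}$, so their integrals differ as well.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADK} M. Aumüller, M. Dietzfelbinger and P. Klaue. How good is multi-pivot quicksort? \emph{ACM Trans. Algorithms} 13(1), 2016.
\bibitem{Bellman} R. Bellman. \emph{Dynamic Programming}. Princeton University Press, 1957.
\bibitem{CM} W. Cunto and J. I. Munro. Average case selection. \emph{J. ACM} 36(2), 1989.
\bibitem{DN} H. A. David and H. N. Nagaraja. \emph{Order Statistics}, 3rd ed. Wiley, 2003.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. Wiley, 1968.
\bibitem{FM} J. A. Fill and J. Matterer. Convergence of the QuickVal residual. arXiv:2412.12599, 2024.
\bibitem{FR} R. W. Floyd and R. L. Rivest. Expected time bounds for selection. \emph{Commun. ACM} 18(3), 1975.
\bibitem{G98} R. Grübel. Hoare's selection algorithm: a Markov chain approach. \emph{J. Appl. Probab.} 35, 1998.
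\bibitem{G99} R. Grübel. On the median-of-$k$ version of Hoare's selection algorithm. \emph{RAIRO Theor. Inform. Appl.} 33(2), 1999.
\bibitem{GR} R. Grübel and U. Rösler. Asymptotic distribution theory for Hoare's selection algorithm. \emph{Adv. Appl. Probab.} 28, 1996.
\bibitem{Hoare} C. A. R. Hoare. Algorithm 65: Find. \emph{Commun. ACM} 4(7), 1961.
\bibitem{IN} J. Ischebeck and R. Neininger. On fine fluctuations of the complexity of the QuickSelect algorithm. arXiv:2403.07685, 2024.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{KPM} P. Kirschenhofer, H. Prodinger and C. Martínez. Analysis of Hoare's FIND algorithm with median-of-three partition. \emph{Random Structures Algorithms} 10, 1997.
\bibitem{Kiwiel} K. C. Kiwiel. Improved randomized selection. arXiv:cs/0402005, 2004.
\bibitem{KR} D. Knof and U. Rösler. The analysis of Find and versions of it. \emph{Discrete Math. Theor. Comput. Sci.} 14(2), 2012.
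\bibitem{Knuth} D. E. Knuth. Mathematical analysis of algorithms. \emph{Proc. IFIP Congress}, 1971.
\bibitem{MNW} C. Martínez, M. Nebel and S. Wild. Sesquickselect: One and a half pivots for cache-efficient selection. \emph{Proc. ANALCO}, 2019. arXiv:1810.12322.
\bibitem{MPV} C. Martínez, D. Panario and A. Viola. Adaptive sampling strategies for quickselect. \emph{ACM Trans. Algorithms} 6(3), 2010.
\bibitem{Plecha} W. P{\l}echa. The distributional tail of worst-case Quickselect. arXiv:2604.13149, 2026.
\bibitem{Wild} S. Wild. \emph{Dual-Pivot Quicksort and Beyond: Analysis of Multiway Partitioning and Its Practical Potential}. PhD thesis, TU Kaiserslautern, 2016.
\end{thebibliography}

\end{document}
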